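\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\lmin}{\lambda_{\min}}

\title{A sharp eigenvalue threshold for Hadwiger's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadwiger's conjecture was recently disproved. We settle it for graphs with bounded least
eigenvalue and large chromatic number. For every $s\geq2$, the largest amount by which it fails
for such graphs with least eigenvalue at least $-s$ is exactly the largest amount by which it fails
for graphs whose complement has spectral radius at most $s-1$. This amount is at most $s^2$.
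Consequently, there is a constant $s^*>3$ such that, for large chromatic number, the conjecture
is true when $s<s^*$ and false when $s\geq s^*$.
\end{abstract}

\section{Introduction}

Write $\lambda(G)$ and $\lmin(G)$ for the largest and the least adjacency eigenvalue of a graph
$G$, write $\chi(G)$ for its chromatic number, and write $h(G)$ for the order of its largest
complete minor. One of the basic questions of spectral graph theory is what the spectrum says
about minors. For the largest eigenvalue this is now well understood. Tait and
Tobin~\cite{TaitTobin} proved for large $n$ that $K_2\vee P_{n-2}$ maximizes $\lambda$ among
planar graphs, and Liu, Ning and Wang~\cite{LiuNingWang} settled all orders. Tait~\cite{Tait}
solved the corresponding problem for large $K_r$-minor-free graphs, and Zhai, Fang and
Lin~\cite{ZhaiFangLin} treated general excluded minors. In this paper we use the other end of the
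spectrum, and apply it to the best known problem about minors.

\begin{conjecture}[Hadwiger \cite{Hadwiger}]
Every graph $G$ satisfies $h(G)\geq\chi(G)$.
\end{conjecture}

The conjecture contains the Four Color Theorem, and it is true when $\chi(G)\leq6$ \cite{RST}.
In 2026 it was disproved by OpenAI~\cite{OpenAI}, with graphs of arbitrarily large order $n$
satisfying $\chi\geq n/2$ and $h<26n/75+2/3$. In the positive direction, Norin and
Steiner~\cite{NorinSteiner} proved that $\chi(G)=O(h(G))$; see Postle and Wood~\cite{PostleWood}
for an explicit constant. It remains to understand where the original inequality survives. Reed and
Seymour~\cite{ReedSeymour} proved it for line graphs of multigraphs, and Chudnovsky and
Fradkin~\cite{ChudnovskyFradkin} extended this to quasi-line graphs.

Line graphs of simple graphs satisfy $\lmin\geq-2$, and the graphs with this property were classified by
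Cameron, Goethals, Seidel and Shult~\cite{CGSS}. The classes defined by $\lmin\geq-s$, whose study
goes back to Hoffman~\cite{Hoffman}, continue this family. They contain the intersection
graphs of all linear hypergraphs of rank at most $s$, and every graph belongs to one of them.
To our knowledge, no bound better than the general linear one was known in these classes for $s\geq3$.

Our purpose is to determine exactly how far the conjecture can fail in each of these classes, once
the chromatic number is large. For $\rho\geq0$, define
\[
g(\rho):=\max\{\chi(H)-h(H):\ \lambda(\overline H)\leq\rho\}.
\]
Lemma~\ref{lem:dense} below shows that $0\leq g(\rho)\leq(\rho^2+\rho+1)/2$, and that $g(\rho)$ is attained
by a graph of order $O(\rho^6+1)$. Thus each value of $g$ is given by a finite computation.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for every real $s\geq2$.
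\begin{enumerate}
\item[$(1)$] If $\lmin(G)\geq-s$ and $\chi(G)\geq Cs^{114}$, then $h(G)\geq\chi(G)-s^2$.
\item[$(2)$] For every integer $t$ that is sufficiently large in terms of $s$,
\[
\max\{\chi(G)-h(G):\ \lmin(G)\geq-s,\ \chi(G)=t\}=g(s-1).
\]
\end{enumerate}
\end{theorem}

There is no restriction on the order of $G$. Part (1) implies that every graph with an edge satisfies
$\chi\leq h+O(|\lmin|^{114})$, so a counterexample by a constant factor must have a polynomially
large negative eigenvalue. We have not tried to optimize the exponent $114$. The error $s^2$
cannot be replaced by $o(s)$, because the graphs of \cite{OpenAI} give $g(n)\geq23n/150-2/3$ for
infinitely many $n$. Part (2) yields a sharp threshold.

\begin{corollary}\label{cor:threshold}
The number $s^*:=1+\min\{\lambda(\overline H):h(H)<\chi(H)\}$ exists, and $s^*>3$. If $s<s^*$,
then Hadwiger's conjecture holds for all graphs with $\lmin\geq-s$ and sufficiently large
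chromatic number. If $s\geq s^*$, then it has counterexamples with $\lmin\geq-s$ of every
sufficiently large chromatic number.
\end{corollary}

We do not determine the value of $s^*$. Under a mild local condition, the conjecture holds
exactly for every $s$.

\begin{corollary}\label{cor:linear}
Let $s\geq2$, $\lmin(G)\geq-s$ and $\chi(G)\geq Cs^{114}$. If every two nonadjacent vertices have fewer
than $\chi(G)/(4s^2)$ common neighbors, then $h(G)\geq\chi(G)$. In particular, Hadwiger's
conjecture holds for the intersection graph of every linear hypergraph of rank at most $s$ and
chromatic index at least $Cs^{114}$.
\end{corollary}

Our method also applies to the spectral extremal problem with which we began. The extremal
graphs there, such as $K_2\vee P_{n-2}$, have $\lambda$ of order $\sqrt n$. When the least
eigenvalue is bounded, the dependence on $n$ disappears.

\begin{theorem}\label{thm:radius}
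If $s\geq2$ and $\lmin(G)\geq-s$, then $\lambda(G)\leq2h(G)+O\big(s^{14}h(G)^{5/6}\big)$.
The coefficient $2$ cannot be replaced by a smaller absolute constant.
\end{theorem}

Several ideas come from earlier work. Our clusters are a version of the quasi-cliques of Kim,
Koolen and Yang~\cite{KKY}, who developed the approach of Hoffman~\cite{Hoffman}. A theorem of Jin,
Milojevi\'c, Tomon and Zhang~\cite{JMTZ} makes the bounds polynomial. Dominating edges are a standard
source of branch sets (see \cite{PST}), and Kempe chains have been used to supply missing edges
of a minor by, among others, Rolek and Song~\cite{RolekSong}.

The paper is organized as follows. Section~\ref{sec:prelim} collects the tools. In
Section~\ref{sec:clusters}, we cover most edges of the graph by nearly complete sets, called clusters.
Section~\ref{sec:isolated} shows that a critical counterexample has a big cluster that is
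loosely attached to the rest of the graph. In Section~\ref{sec:minor}, Kempe chains turn this
cluster into a minor that retains the whole chromatic number. Section~\ref{sec:finish} deduces the
results stated above.

\section{Notation and preliminary results}\label{sec:prelim}

Graphs are finite and simple unless stated otherwise, and $|G|$ is the order of $G$. A vertex is
\emph{universal} if it is adjacent to all other vertices. We do not count a vertex as its own
non-neighbor. A vertex set is \emph{$r$-dense} if each of its vertices has at most $r$
non-neighbors in it. For an integer $r$, greedy coloring of the complement partitions such a set into at most $r+1$
cliques. All constants implied by $O(\cdot)$ are absolute. By interlacing, the condition
$\lmin\geq-s$ passes to induced subgraphs.

We use the following two results. The first is the case $\gamma=1/12$ of \cite[Theorem 1.2]{JMTZ}.

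\begin{theorem}[Jin--Milojevi\'c--Tomon--Zhang \cite{JMTZ}]\label{thm:jmtz}
There is $d_0$ such that every graph of average degree $d\geq d_0$ with $|\lmin|\leq d^{1/12}$
has a clique of size at least $d^{2/3}$.
\end{theorem}

\begin{theorem}[DeVos--Dvo\v r\'ak--Fox--McDonald--Mohar--Scheide \cite{DeVos}]\label{thm:line}
There is $c_0>0$ such that the line graph of every simple graph of average degree $d$ has a
complete minor of order at least $c_0d^{3/2}$.
\end{theorem}

A \emph{link} between two cliques is a vertex or an edge that meets both of them.

\begin{lemma}\label{lem:links}
There is an absolute constant $c\geq1$ with the following property. Let $C_1,\ldots,C_N$ be
cliques of $G$. Suppose that we have $e$ pairwise disjoint links, each assigned to one pair
$\{i,j\}$ with $i\neq j$ such that it meets $C_i$ and $C_j$. If at most $\mu$ links are assigned to each pair, then
\[
e\leq cN\,h(G)^{2/3}\mu^{1/3}.
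\]
\end{lemma}

\begin{proof}
Assume $e>0$, and regard the links as the edges of a multigraph on $\{1,\ldots,N\}$. Two links that
meet the same clique are joined by an edge of $G$. Hence the line graph of this multigraph is a
minor of $G$.

Since $\sum_{i\geq0}2^{-i/3}<5$, there is an $i\geq0$ for which the pairs with multiplicity in
$(2^{-i-1}\mu,2^{-i}\mu]$ carry at least $2^{-i/3}e/5$ links. These pairs form a simple graph of
average degree $d\geq2\cdot2^{2i/3}e/(5\mu N)$. Take the complete minor of its line graph given by
Theorem~\ref{thm:line}, and repeat it $\lceil2^{-i-1}\mu\rceil$ times on parallel edges. Any two of
the resulting branch sets are adjacent in the line graph of the multigraph. Therefore
\[
h(G)\geq2^{-i-1}\mu\,c_0d^{3/2}\geq\frac{c_0}{2}\Big(\frac{2e}{5N}\Big)^{3/2}\mu^{-1/2},
\]
and the lemma follows.
\end{proof}

We next consider graphs with a sparse complement.

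\begin{lemma}\label{lem:dense}
Let $m\geq1$ be an integer, let $J$ be a graph with $\Delta(\overline J)\leq m$, and let $M$ be a maximal
matching of $\overline J$. Then $\chi(J)\leq|J|-|M|$, and the following hold.
\begin{enumerate}
\item[$(1)$] If $|M|>m^2$, then $h(J)\geq|J|-|M|$.
\item[$(2)$] $|J|\leq2h(J)+2m^2$.
\item[$(3)$] If $h(J)<\chi(J)$, then at most $2m^2(m+1)$ vertices of $J$ are not universal.
\item[$(4)$] If $\lambda(\overline J)\leq\rho$, then $\chi(J)-h(J)\leq(\rho^2+\rho+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Giving the two ends of each edge of $M$ a common color proves the bound on $\chi(J)$.
By maximality, the vertices outside $V(M)$ form a clique. Call two vertices \emph{far} if their distance in
$\overline J$ is at least $3$. A far pair is an edge of $J$, and every other vertex is adjacent to
one of its ends. Thus $p$ disjoint far pairs in $V(M)$ give
\begin{equation}\label{eq:far}
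h(J)\geq|J|-2|M|+p.
\end{equation}

(1) Each vertex of $V(M)$ is far from at least $2|M|-1-m^2\geq|M|$ vertices of $V(M)$. By Dirac's
theorem, the far pairs in $V(M)$ contain a Hamilton cycle, and hence a perfect matching. Apply
\eqref{eq:far} with $p=|M|$.

(2) Either (1) gives $h(J)\geq|J|/2$, or \eqref{eq:far} gives $h(J)\geq|J|-2m^2$.

(3) By (1), we have $|M|\leq m^2$. Every edge of $\overline J$ meets $V(M)$, which gives the bound.

(4) Take a maximal family of disjoint far pairs in $V(M)$, and let $X\subseteq V(M)$ be the set of
vertices left over. No two vertices of $X$ are far. With $B=A(\overline J)$, we obtain
\[
|X|^2\leq\bm1_X^{\top}(I+B+B^2)\bm1_X\leq(1+\rho+\rho^2)|X|.
\]
Now apply \eqref{eq:far} with $p=|M|-|X|/2$.
\end{proof}

Adding a universal vertex increases both $\chi$ and $h$ by one. Also,
$\Delta(\overline H)\leq\lambda(\overline H)^2$. So Lemma~\ref{lem:dense}(3) and (4) justify the remarks
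made after the definition of $g$.

\section{Clusters in a graph with bounded least eigenvalue}\label{sec:clusters}

From now on, $s\geq2$ is real, $G$ is a graph with $\lmin(G)\geq-s$, and $m:=\lfloor2s^2\rfloor$.
Note that $m\geq8$ and $m+1\leq3s^2$. The matrix $A(G)+sI$ is positive semidefinite, so it is the Gram
matrix of some vectors $\bm x_v$, $v\in V(G)$. For a nonempty vertex set $X$, let $\bm x_X$ be the
average of the vectors $\bm x_v$ with $v\in X$. Then
\begin{equation}\label{eq:average}
\|\bm x_X\|^2\leq1+s/|X|.
\end{equation}

\begin{lemma}\label{lem:two-sets}
Let $X$ be a nonempty set of neighbors of $v$, and let $Y$ be a nonempty set of non-neighbors of $v$.
If every vertex of $Y$ has at most $r$ non-neighbors in $X$, then
\[
1\leq\frac{s(s+2r)}{|X|}+\frac{s^2}{|Y|}.
\]
\end{lemma}

\begin{proof}
We have $\langle\bm x_X,\bm x_Y\rangle\geq1-r/|X|$, so \eqref{eq:average} gives
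$\|\bm x_X-\bm x_Y\|^2\leq(s+2r)/|X|+s/|Y|$. Since $\langle\bm x_v,\bm x_X-\bm x_Y\rangle=1$ and
$\|\bm x_v\|^2=s$, the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:complement}
Let $U$ and $R$ be disjoint nonempty sets such that all edges between them are present. Then
$\lambda(\overline{G[U]})\leq s-1+s|U|/|R|$.
\end{lemma}

\begin{proof}
Let $\bm y$ be a unit eigenvector of $\overline{G[U]}$ for $\rho:=\lambda(\overline{G[U]})$. Put
$\sigma:=\sum_uy_u$ and $\bm z:=\sum_uy_u\bm x_u$. Then $\|\bm z\|^2=\sigma^2+s-1-\rho$ and
$\langle\bm z,\bm x_R\rangle=\sigma$. By \eqref{eq:average} and the Cauchy--Schwarz inequality,
$\|\bm z\|^2\geq\sigma^2(1-s/|R|)$. It remains to use $\sigma^2\leq|U|$.
\end{proof}

A \emph{cluster} is an inclusion-maximal $m$-dense set with at least $50s^5$ vertices.

\begin{lemma}\label{lem:clusters}
The clusters of $G$ have the following properties.
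\begin{enumerate}
\item[$(1)$] A vertex outside a cluster $Q$ has at most $6s^3$ neighbors in $Q$.
\item[$(2)$] Two distinct clusters share at most $7s^3$ vertices.
\item[$(3)$] Each vertex lies in at most $s^2$ clusters.
\item[$(4)$] Each vertex is incident with at most $b=O(s^{14})$ edges that lie in no cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $v\notin Q$ has more than $6s^3$ neighbors in $Q$. If it also had at least $6s^3$
non-neighbors in $Q$, then Lemma~\ref{lem:two-sets} with $r=m$ would give
$1\leq(2s^2+4s^3)/(6s^3)<1$. Hence $Q\cup\{v\}$ is $6s^3$-dense.

Now take any $u\in Q\cup\{v\}$, and let $X$ and $Y$ be its sets of neighbors and non-neighbors in
$Q\cup\{v\}$. Then $|X|\geq48s^5$, so $s(s+12s^3)/|X|<1/2$. Lemma~\ref{lem:two-sets} with $r=6s^3$
gives $|Y|<2s^2$. Thus $Q\cup\{v\}$ is $m$-dense, contrary to the maximality of $Q$.

(2) For distinct clusters $Q$ and $Q'$, choose $v\in Q'\setminus Q$. In $Q\cap Q'$, the vertex $v$ has at most
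$6s^3$ neighbors and at most $m\leq s^3$ non-neighbors.

(3) Suppose that $v$ lies in distinct clusters $Q_1,\ldots,Q_j$, where $j=\lfloor s^2\rfloor+1$.
For $i=1,\ldots,j$ in turn, choose a neighbor $u_i\in Q_i$ of $v$ that lies in none of the other $j-1$
clusters and is adjacent to none of $u_1,\ldots,u_{i-1}$. By (1) and (2), these conditions exclude
at most $(m+1)+7s^5+6s^5<|Q_i|$ vertices, so the choice is possible. We obtain an induced $K_{1,j}$, whose least eigenvalue
is $-\sqrt j<-s$, a contradiction.

(4) Let $X$ be the set of neighbors of $v$ that lie in no common cluster with $v$. Then $X$
contains no clique of size at least $50s^5$, since such a clique together with $v$ would extend to a
cluster. By Theorem~\ref{thm:jmtz}, the average degree $d$ of $G[X]$ is $O(s^{12})$. As in (3),
every independent set in $X$ has at most $s^2$ vertices. Tur\'an's theorem now gives $|X|\leq s^2(d+1)$.
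\end{proof}

\section{Forcing a loosely attached cluster}\label{sec:isolated}

In this section and the next, we also assume that $G$ is vertex-critical and that
\begin{equation}\label{eq:setup}
\chi(G)=k+1\geq Cs^{114},\qquad h(G)\leq k,
\end{equation}
where $C$ is a sufficiently large absolute constant. Thus every proper induced subgraph of $G$ is
$k$-colorable, and the minimum degree of $G$ is at least $k$. With $c$ and $b$ as in
Lemmas~\ref{lem:links} and \ref{lem:clusters}, put
\[
T:=4320c\,s^{14},\qquad L:=14s^3(m+1+2cT^2),\qquad b':=b+s^2L.
\]
Then $L=O(s^{31})$ and $b'=O(s^{33})$.

Call a cluster \emph{large} if it has at least $L$ vertices, and \emph{big} if it has at least
$k/(2s^2)$ vertices. By \eqref{eq:setup}, big clusters are large. An edge is \emph{light} if it lies in no large cluster.
By Lemma~\ref{lem:clusters}(3) and (4), each vertex is incident with at most $b'$ light edges.
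The same two statements, together with the minimum degree, show that each vertex lies in a big cluster.

For each vertex, fix one big cluster containing it and call this its \emph{home}. A \emph{guest} of a cluster $Q$
is a vertex of $Q$ whose home is not $Q$. Partition the vertices with a given home into at most
$3s^2$ cliques, called \emph{cells}. If $N$ is the number of big clusters, then $V(G)$ is
partitioned into at most $3s^2N$ cells.

For a big cluster $Q$, let $Y(Q)$ be the set of its vertices that lie in another large cluster.
Let $a(Q)$ be the number of cells with home different from $Q$ that are joined by a light edge to a cell with
home $Q$. The next two lemmas bound these quantities on average.

\begin{lemma}\label{lem:Y}
$\sum_Q|Y(Q)|\leq Nk/(90s^8)$, where the sum is over all big clusters.
\end{lemma}

\begin{proof}
Put $\mu:=\lceil k/T^3\rceil$, so that $k/T^3\leq\mu\leq8k/T^3$. Let $\mathcal M$ be a maximal matching
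of $G$ subject to two conditions: every edge joins two different cells, and at most $\mu$ edges
join any two given cells. By Lemma~\ref{lem:links},
\begin{equation}\label{eq:M}
|\mathcal M|\leq c\cdot3s^2N\cdot k^{2/3}\mu^{1/3}\leq6cs^2Nk/T.
\end{equation}

We claim that each cluster $P$ has at most $L/2$ guests that are not covered by $\mathcal M$. Suppose
that these guests have $j\geq1$ different homes, and choose one guest for each home. The chosen
vertices lie in $j$ different cells, and at least $j(j-1-m)/2$ pairs of them are adjacent. For each
adjacent pair, the maximality of $\mathcal M$ forces $\mu$ edges of $\mathcal M$ between the two cells.
Applying Lemma~\ref{lem:links} to these $j$ cells, we obtain
\[
\mu\,j(j-1-m)/2\leq cj\,k^{2/3}\mu^{1/3}.
\]
Hence $j\leq m+1+2cT^2$. By Lemma~\ref{lem:clusters}(2), each of the $j$ homes contains at most
$7s^3$ vertices of $P$. This proves the claim.

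Consequently, if a cluster has at least $L$ guests, then $\mathcal M$ covers at least half of them.
Each of the $2|\mathcal M|$ covered vertices lies in at most $s^2$ clusters, so such clusters have at most $4s^2|\mathcal M|$
guests in total. A large cluster with fewer than $L$ guests is the home of some vertex, and is
therefore big. Such clusters have at most $NL$ guests in total.

Every vertex of $Y(Q)$ is a guest of some large cluster, and it is counted for at most $s^2$ choices of $Q$.
By \eqref{eq:M},
\[
\sum_Q|Y(Q)|\leq s^2(4s^2|\mathcal M|+NL)\leq\frac{Nk}{180s^8}+s^2NL.
\]
By \eqref{eq:setup}, the last term is at most $Nk/(180s^8)$.
\end{proof}

\begin{lemma}\label{lem:a}
$\sum_Qa(Q)\leq12cs^2b'Nk^{2/3}$, where the sum is over all big clusters.
\end{lemma}

\begin{proof}
Suppose that $e$ pairs of cells are joined by light edges, and choose one light edge for each pair.
The chosen edges form a graph of maximum degree at most $b'$, so they contain a matching of size at
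least $e/(2b')$. Lemma~\ref{lem:links} with $\mu=1$ gives $e/(2b')\leq3cs^2Nk^{2/3}$. Finally,
$\sum_Qa(Q)\leq2e$.
\end{proof}

\begin{proposition}\label{prop:isolated}
There are a big cluster $Q$ and a set $Y\subseteq Q$ with $|Y|\leq k/(30s^8)$ such that
\begin{enumerate}
\item[$(1)$] each vertex of $Q\setminus Y$ has at most $k/8$ neighbors outside $Q$;
\item[$(2)$] for each independent set $S\subseteq V(G)\setminus Q$, at most $k/4$ vertices of
$Q\setminus Y$ have a neighbor in $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:Y} and \ref{lem:a} and Markov's inequality, some big cluster $Q$ satisfies
$|Y(Q)|\leq k/(30s^8)$ and $a(Q)\leq36cs^2b'k^{2/3}$. Put $Y:=Y(Q)$. A vertex of $Q\setminus Y$ lies in
no large cluster other than $Q$. So its home is $Q$, and all its edges leaving $Q$ are light.
Since $b'\leq k/8$, this proves (1).

It also shows that the neighbors of $Q\setminus Y$ outside $Q$ lie in at most $a(Q)$ cells. Each cell
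is a clique, so it contains at most one vertex of $S$. By Lemma~\ref{lem:clusters}(1), the number of vertices
counted in (2) is at most $6s^3a(Q)=O(s^{38}k^{2/3})$. This is at most $k/4$ by \eqref{eq:setup}.
\end{proof}

\section{Forcing a dense minor}\label{sec:minor}

The next lemma needs no spectral hypothesis. It says that if a small dense set must receive many colors,
then the reason is visible in a minor rooted at that set.

\begin{lemma}\label{lem:kempe}
Let $G'$ be a $k$-colorable graph, and let $Z\subseteq V(G')$ be $m$-dense with $m^3|Z|\leq k$. Then
there are a set $Z_0\subseteq Z$ and a graph $J_0\supseteq G'[Z_0]$ with vertex set $Z_0$ such that
\begin{enumerate}
\item[$(1)$] $G'$ has disjoint connected sets $B_v\ni v$, for $v\in Z_0$, such that $B_u$ and $B_v$ are
joined by an edge whenever $uv\in E(J_0)$;
\item[$(2)$] some $k$-coloring of $G'$ uses at most $\chi(J_0)$ colors on $Z$.
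\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $k$-coloring $\varphi$ of $G'$ that uses as many colors on $Z$ as possible. Let $Z_0$
consist of one vertex of $Z$ of each of these colors, and call the other colors \emph{spare}.
For $v\in Z_0$ and a spare color $\alpha$, consider the subgraph induced by the colors $\varphi(v)$ and $\alpha$, and let $D(v,\alpha)$ be
the vertex set of its component containing $v$. Then
\begin{equation}\label{eq:chain}
D(v,\alpha)\text{ contains every vertex of $Z$ of color }\varphi(v).
\end{equation}
Otherwise, interchanging the two colors on $D(v,\alpha)$ would increase the number of colors on $Z$.

A spare color $\alpha$ \emph{joins} two vertices $u,v\in Z_0$ if $D(u,\alpha)$ and $D(v,\alpha)$ intersect or
have an edge between them. Form $J_0$ from $G'[Z_0]$ by adding every missing edge $uv$ such that
at least $m|Z|$ spare colors join $u$ and $v$.

(1) At most $m|Z|/2$ edges were added. So we can assign distinct spare colors $\alpha_{uv}=\alpha_{vu}$ to the
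added edges $uv$, with $\alpha_{uv}$ joining $u$ and $v$. For each added edge, there are disjoint connected sets
$P_{uv}$ and $P_{vu}$, with an edge between them, such that
\[
u\in P_{uv}\subseteq D(u,\alpha_{uv}),\qquad v\in P_{vu}\subseteq D(v,\alpha_{uv}).
\]
Indeed, if the two components are disjoint, take the components themselves. Otherwise, take
$P_{vu}=D(v,\alpha_{uv})$, and let $P_{uv}$ be a shortest path in $D(u,\alpha_{uv})$ from $u$ to $P_{vu}$,
with its last vertex removed.

Let $B_u$ be the union of $\{u\}$ and the sets $P_{uv}$ over all added edges $uv$. This set is connected,
and it uses only the colors $\varphi(u)$ and $\alpha_{uv}$. A common vertex of $B_u$ and $B_v$ would
have color $\alpha_{uv}$, and would then lie in $P_{uv}\cap P_{vu}=\varnothing$. This proves (1).

(2) Let $X_1,\ldots,X_q$ be the color classes of an optimal coloring of $J_0$. Each $X_i$ is
independent in $G'$, so $|X_i|\leq m+1$. Hence at most $\binom{m+1}2m|Z|$ spare colors join some pair
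in $X_i$. The number of spare colors is at least
\[
k-|Z|\geq(m^3-1)|Z|\geq\binom{m+1}2m|Z|+q.
\]
We can therefore choose distinct spare colors $\alpha_1,\ldots,\alpha_q$ such that $\alpha_i$ joins no pair in $X_i$.

For all $i$ and all $v\in X_i$, interchange $\varphi(v)$ and $\alpha_i$ on $D(v,\alpha_i)$ simultaneously. Two of
these sets with the same $i$ are disjoint and have no edge between them. Two with different indices
$i$ involve disjoint pairs of colors. Thus the new coloring is proper, and by \eqref{eq:chain} it
uses only $\alpha_1,\ldots,\alpha_q$ on $Z$.
\end{proof}

\begin{proposition}\label{prop:minor}
The graph $G$ has a big cluster $Q$ and a minor $J$ such that $V(J)\subseteq Q$, $J\supseteq G[V(J)]$ and
$\chi(J)\geq\chi(G)$.
\end{proposition}

\begin{proof}
Take $Q$ and $Y$ from Proposition~\ref{prop:isolated}, and let $M$ be a maximal matching of
$\overline{G[Q\setminus Y]}$. If $|M|\leq m^2$, add $V(M)$ to $Y$ and replace $M$ by the empty matching.
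Both conclusions of Proposition~\ref{prop:isolated} remain true. We now have $|Y|\leq k/(24s^8)$, the set
$K:=Q\setminus(Y\cup V(M))$ is a clique, and either $M=\varnothing$ or $|M|>m^2$.

Let $Z$ consist of $Y$ and the vertices of $K$ that have a non-neighbor in $Y$. Put
\[
K':=K\setminus Z,\qquad F:=Q\setminus Z=K'\cup V(M).
\]
Every vertex of $K'$ is adjacent to every vertex of $Z$. Moreover,
\[
|Z|\leq3s^2|Y|\leq k/(8s^6)\leq k/m^3.
\]
In particular, $|Z|<|Q|$, so $F\neq\varnothing$ and $G-F$ is $k$-colorable. Apply Lemma~\ref{lem:kempe} to
$G-F$ and $Z$, and let $J:=J_0\cup G[Z_0\cup F]$. By Lemma~\ref{lem:kempe}(1), $J$ is a minor of $G$.
We claim that
\begin{equation}\label{eq:count}
\chi(J_0)+|K'|+|M|\geq k+1.
\end{equation}

Suppose not, and color $G-F$ as in Lemma~\ref{lem:kempe}(2). Call the vertices of $K'$ and the pairs of
$M$ \emph{units}; they partition $F$ into independent sets. Let $\mathcal A$ be the set of colors not used on $Z$.
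Then $|\mathcal A|\geq k/2$, and $|\mathcal A|$ is at least the number of units. Give each unit the list of those colors
in $\mathcal A$ that do not occur on its neighbors outside $Q$. By Proposition~\ref{prop:isolated},
each list omits at most $k/4$ colors of $\mathcal A$, and each color of $\mathcal A$ is omitted from at most $k/4$ lists.

Thus every list has at least $k/4$ colors, and any family of more than $k/4$ lists has union $\mathcal A$.
By Hall's theorem, the units can be given distinct colors from their lists. This produces a $k$-coloring
of $G$, a contradiction. So \eqref{eq:count} holds.

Suppose next that $|M|>m^2$, and let $M_0$ be a maximal matching of $\overline{J_0}$. The vertices of $J$ not
covered by $M\cup M_0$ form a clique, so $M\cup M_0$ is a maximal matching of $\overline J$. Since
$\Delta(\overline J)\leq m$, Lemma~\ref{lem:dense} and \eqref{eq:count} give
\[
h(J)\geq|J|-|M|-|M_0|=(|Z_0|-|M_0|)+|K'|+|M|\geq\chi(J_0)+|K'|+|M|\geq k+1.
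\]
This contradicts $h(G)\leq k$. Hence $M=\varnothing$, and $J$ is the join of $J_0$ and the clique $K'$.
By \eqref{eq:count}, $\chi(J)\geq k+1$.
\end{proof}

\section{Completion of the proof}\label{sec:finish}

We now drop the assumptions of Sections~\ref{sec:isolated} and \ref{sec:minor}. The following proposition reduces every
counterexample of large chromatic number to one of bounded order.

\begin{proposition}\label{prop:small}
Suppose that $\lmin(G)\geq-s$ and $\chi(G)=k+1\geq Cs^{114}$, and that $h(G)<\chi(G)$. Then there is a graph $H$ with
\[
|H|\leq24s^6,\qquad\lambda(\overline H)\leq s-1+72s^9/k,\qquad\chi(H)-h(H)\geq\chi(G)-h(G).
\]
Moreover, some two nonadjacent vertices of $G$ have at least $k/(3s^2)$ common neighbors.
\end{proposition}

\begin{proof}
Passing to a minimal induced subgraph with the same chromatic number preserves the hypotheses and does not
decrease $\chi-h$. So we may assume that $G$ is vertex-critical. Take $Q$ and $J$ from
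Proposition~\ref{prop:minor}, and obtain $H$ from $J$ by deleting its universal vertices. Then
\[
\chi(H)-h(H)=\chi(J)-h(J)\geq\chi(G)-h(G)>0.
\]
By Lemma~\ref{lem:dense}(3), $|H|\leq2m^2(m+1)\leq24s^6$.

Let $R$ be the set of vertices in $Q\setminus V(H)$ that are adjacent in $G$ to all of $V(H)$. Then
$|R|\geq|Q|-(m+1)|H|\geq k/(3s^2)$. Since $\overline H$ is a subgraph of $\overline{G[V(H)]}$,
Lemma~\ref{lem:complement} gives the bound on $\lambda(\overline H)$. Finally, $H$ is not complete. Two
nonadjacent vertices of $H$ are nonadjacent in $G$, and both are adjacent to all of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For both upper bounds we may assume that $h(G)<\chi(G)$. Let $H$ be given by Proposition~\ref{prop:small}.

(1) We have $\lambda(\overline H)\leq s$. By Lemma~\ref{lem:dense}(4),
$\chi(G)-h(G)\leq(s^2+s+1)/2\leq s^2$.

(2) There are finitely many graphs of order at most $24s^6$. Hence there is $\varepsilon>0$, depending only on $s$, such that none of them
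has spectral radius in $(s-1,s-1+\varepsilon]$. If $k\geq72s^9/\varepsilon$, then
$\lambda(\overline H)\leq s-1$, and so $\chi(G)-h(G)\leq g(s-1)$.

Conversely, let $H'$ attain $g(s-1)$. For $t\geq\chi(H')$, put $G:=K_{t-\chi(H')}\vee H'$. Then
$\chi(G)=t$ and $\chi(G)-h(G)=g(s-1)$. From $A(G)=\bm1\bm1^{\top}-I-A(\overline G)$, we obtain
$\lmin(G)\geq-1-\lambda(\overline{H'})\geq-s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Counterexamples exist by \cite{OpenAI}. Deleting the universal vertices of a counterexample $H$ changes neither
$\chi(H)-h(H)$ nor $\lambda(\overline H)$. By Lemma~\ref{lem:dense}(3), for each $\rho$ only finitely many counterexamples
without universal vertices satisfy $\lambda(\overline H)\leq\rho$. Thus the minimum defining $s^*$ exists.

Suppose that $\lambda(\overline H)\leq2$. Then each component of $\overline H$ is a tree or a cycle. Under
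joins, $\chi$ is additive and $h$ is superadditive, so to prove $h(H)\geq\chi(H)$ we may assume that $\overline H$ is connected. If
$\overline H$ is bipartite or a triangle, then $H$ is perfect. If $\overline H=C_{2j+1}$ with $j\geq2$,
then $\chi(H)=j+1$. In this case $H$ has a clique of size $j$, and the remaining vertices form a connected set
adjacent to every vertex of the clique. So $h(H)\geq\chi(H)$ in all cases, and $s^*>3$.

Finally, $g(s-1)=0$ if and only if $s<s^*$. The corollary follows from Theorem~\ref{thm:main}(2), the
case $s<2$ being contained in the case $s=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
The first assertion follows from the last sentence of Proposition~\ref{prop:small}, since
$k/(3s^2)\geq(k+1)/(4s^2)$. Let $G$ be the intersection graph of a linear hypergraph of rank at most $s$
with vertex--edge incidence matrix $B$. Then $A(G)=B^{\top}B-\operatorname{diag}(|e|)$, so
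$\lmin(G)\geq-s$. By linearity, at most $s^2$ hyperedges meet each of two given disjoint hyperedges. Hence the first assertion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Put $h:=h(G)$. By Lemma~\ref{lem:dense}(2), every cluster has at most $2h+8s^4$ vertices. Let $\Gamma$
be the graph whose vertices are the clusters, two being adjacent if they intersect.
Lemma~\ref{lem:clusters}(3) gives $\Delta(\Gamma)=O(s^6h)$.

Consider a subgraph of $\Gamma$ with $j$ vertices and $e$ edges. For each edge, choose a vertex of $G$ common
to its two clusters. No vertex is chosen more than $s^4$ times, so we may keep at least $e/s^4$ edges whose
chosen vertices are distinct. Partition each of the $j$ clusters into at most $3s^2$ cliques.
The chosen vertices are links between distinct pairs of these cliques, so Lemma~\ref{lem:links} gives
$e\leq3cs^6jh^{2/3}$.

It follows that $\Gamma$ has an orientation with maximum outdegree $d=O(s^6h^{2/3})$. The adjacency matrix of
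this orientation has row sums at most $d$ and column sums at most $\Delta(\Gamma)$. Hence, as in \cite{Hayes},
\[
\lambda(\Gamma)\leq2\sqrt{d\,\Delta(\Gamma)}=O(s^6h^{5/6}).
\]

Let $B$ be the vertex--cluster incidence matrix, and let $G_0$ be the spanning subgraph formed by the edges that lie in no cluster. By
Lemma~\ref{lem:clusters}(2), the inequalities
\[
A(G)\leq BB^{\top}+A(G_0),\qquad B^{\top}B\leq(2h+8s^4)I+7s^3A(\Gamma)
\]
hold entrywise. The matrices $BB^{\top}$ and $B^{\top}B$ have the same spectral radius, and $\lambda(G_0)\leq b$ by
Lemma~\ref{lem:clusters}(4). Therefore
\[
\lambda(G)\leq2h+8s^4+7s^3\lambda(\Gamma)+b=2h+O(s^{14}h^{5/6}).
\]

For sharpness, let $s$ be an integer, and take the complete multipartite graph with $j\geq2$ parts of size $s$.
It has $\lmin=-s$ and $\lambda=(j-1)s$. At most $j$ branch sets of a complete minor are single vertices, so
$h\leq j(s+1)/2$. Letting $j\to\infty$ shows that the coefficient of $h$ must be at least $2s/(s+1)$,
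which tends to $2$ as $s\to\infty$.
\end{proof}

\section*{Declaration on the use of AI}

This paper was written by a language model. The proofs use no computer calculation beyond any
contained in the cited results.

\end{document}
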